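\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[centering]{geometry}

\DeclareMathOperator{\rank}{rank}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sO}{\mathscr O}
\newcommand{\sT}{\mathscr T}
\newcommand{\sV}{\mathscr V}
\newcommand{\sW}{\mathscr W}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A uniform slope gap for tangent sheaves]{A uniform slope gap for tangent sheaves of varieties with $\eps$-lc singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

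\begin{document}

\begin{abstract}
Let $X$ be an $n$-dimensional weak Fano variety with $\eps$-lc singularities. We prove that every subsheaf $\sG\subset\sT_X$ of rank $0<r<n$ satisfies
\[
c_1(\sG)\cdot c_1(X)^{n-1}\leq \bigl(1-\eta_r\eps^{2^r-1}\bigr)\,c_1(X)^n,
\]
where $\eta_r>0$ depends on $r$ alone. The exponent is optimal for all $n$ and $r$. This is a special case of an inequality for polarised pairs which need not be Fano. For canonical singularities and $r\leq 3$ we also give an explicit constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are complex. A normal projective variety is \emph{Fano} (resp.\ \emph{weak Fano}) if its anti-canonical divisor is $\bQ$-Cartier and ample (resp.\ nef and big); $\bQ$-factoriality is not required. In a pair $(X,B)$, the boundary $B$ is an effective $\bQ$-divisor. For $0<\eps\leq1$, the pair is \emph{$\eps$-lc} if every prime divisor on or over $X$ has log discrepancy at least $\eps$.

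By Birkar's theorem \cite{Bir21}, the numerical invariants of an $n$-dimensional $\eps$-lc Fano variety $X$ are bounded in terms of $n$ and $\eps$. To classify such varieties one needs to know how large the bounds are. An approach going back to Miyaoka \cite{Miy87} and Kawamata \cite{Kaw92} is to study the Harder--Narasimhan filtration of $\sT_X$. Its slopes bound the second Chern class from below \cite{LL,JLL,Liu26} and the volume from above \cite{LZ26,BY26}. In both cases one has to show that a subsheaf $\sG\subset\sT_X$ of rank $r<n$ cannot take up almost all of $c_1(X)$:
\begin{equation}\label{e.gap}
c_1(\sG)\cdot c_1(X)^{n-1}\leq(1-\delta)\,c_1(X)^n.
\end{equation}
We call \eqref{e.gap} a \emph{slope gap}.

For $\delta=0$, the inequality follows from Ou's generic nefness theorem \cite{Ou23}. Generic ampleness \cite[Proposition 3.6]{LL} and boundedness give some $\delta>0$ depending on $n$ and $\eps$, with no control of either dependence. In rank one much more is known. For $\bQ$-factorial canonical Fano varieties of Picard number one, H.~Liu and J.~Liu obtained $\delta=1/2$ in every dimension \cite[Proposition 3.8]{LL}, and they deduced their Kawamata--Miyaoka type inequality from it. Their method was extended to $\eps$-lc singularities in \cite{JLL}, and to arbitrary Picard number in \cite{Liu26}, where $\sT_X$ is replaced by its canonical extension. In higher rank, Bie and Yu \cite{BY26} obtained $\delta=1/42$ for $r=3$ on $\bQ$-factorial Gorenstein canonical Fano fourfolds of Picard number one.

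Our main result gives a slope gap in every rank. The gap is independent of the dimension and of the Picard number, and the variety need not be Fano.

\begin{thm}\label{t.main}
For every $r\geq1$ there is a number $\eta_r>0$ with the following property. Let $(X,B)$ be a projective $\eps$-lc pair of any dimension $n>r$. Let $L$ be a nef and big $\bQ$-Cartier $\bQ$-divisor such that $K_X+B+L$ is pseudo-effective. Then every subsheaf $\sG\subset\sT_X$ of rank $r$ satisfies
\begin{equation}\label{e.main}
c_1(\sG)\cdot L^{n-1}\leq (B+L)\cdot L^{n-1}-\eta_r\eps^{2^r-1}L^n.
\end{equation}
In particular, \eqref{e.gap} holds with $\delta=\eta_r\eps^{2^r-1}$ on every $\eps$-lc weak Fano variety.
\end{thm}

For no $n>r$ can the exponent $2^r-1$ be lowered (Example \ref{ex.wps}). The theorem also applies to any uniruled projective manifold with a nef and big divisor $L$. There it gives
\[
c_1(\sG)\cdot L^{n-1}\leq(1-\eta_r)\,a(X,L)\,L^n,
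\]
where $a(X,L)=\inf\{a\mid K_X+aL\text{ is pseudo-effective}\}$ is the Fujita invariant.

As in \cite{LL}, we reduce to the case of an algebraically integrable foliation. The argument there rests on two facts: the leaves are curves, and the Picard number forces an exceptional divisor to dominate the space of leaves. Neither is available here. We replace the exceptional divisor by the universal divisor of the most positive part of a direct image of $\sO(mL)$. This divisor may be very singular on the leaves, and the leaves need not form a bounded family. The key step, Proposition \ref{p.admissible}, shows that a small multiple of it can be truncated to a boundary without losing pseudo-effectivity. That step takes place in dimension at most $r$, which is why $n$ disappears.

The existence of a gap depending only on $r$ and $\eps$ uses Birkar's theorem in dimension at most $r$. The exponent comes from the interpolation theorem of Bie, Du and Yu \cite{BDY26}, which is used for nothing else. The idea of comparing slopes of direct images with singularities of divisors on the fibres is taken from work on the positivity of the CM line bundle \cite{CoP21}.

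In small rank, known results on threefolds make the gap explicit.

\begin{thm}\label{t.explicit}
Let $X$ be an $n$-dimensional projective variety with canonical singularities. Let $L$ be a nef and big $\bQ$-Cartier $\bQ$-divisor such that $K_X+L$ is pseudo-effective. Then every subsheaf $\sG\subset\sT_X$ of rank at most $\min\{3,n-1\}$ satisfies
\[
c_1(\sG)\cdot L^{n-1}\leq\Bigl(1-\frac1{3436}\Bigr)L^n.
\]
\end{thm}

Section \ref{s.fano} contains two applications to Fano varieties. The first is a Kobayashi--Ochiai type bound for Weil divisors which is linear in $n$. The second refines the volume bound $C_n\eps^{-(2^n-n-1)}$ of \cite{BDY26} according to the Harder--Narasimhan type of $\sT_X$. It shows that only varieties birational to towers of conic bundles can reach this order.

\section{Preliminaries}

Our notation for pairs and the minimal model program (MMP) follows \cite{KM98}. A log smooth pair with coefficients at most $1-\eps$ is $\eps$-lc.

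\subsection{Slopes}

Let $X$ be an $n$-dimensional normal projective variety with an ample $\bQ$-Cartier $\bQ$-divisor $L$. For a Weil $\bQ$-divisor $N$ and a non-zero torsion free sheaf $\sF$, set
\[
\deg N=\frac{N\cdot L^{n-1}}{L^n},\qquad \mu(\sF)=\frac{\deg c_1(\sF)}{\rank\sF}.
\]
We use two standard facts \cite{Fle84,Miy87}. A semi-stable sheaf remains semi-stable on a general complete intersection curve of large multiples of $L$. Moreover, $\mu^{\min}$ is additive on tensor products modulo torsion.

A resolution $\nu\colon W\to X$ is an isomorphism over the complement of a closed subset of codimension at least two. We define degrees, slopes and semi-stability on $W$ by pushing forward to $X$. Thus $\nu$-exceptional divisors have degree zero.

\begin{lem}\label{l.bundle}
Let $\sW$ be a semi-stable vector bundle on $W$. Let $p\colon W'\to W$ be the bundle of lines in $\sW$, with tautological subbundle $\sO(-\xi)\subset p^*\sW$. Let $N$ be a $\bQ$-divisor on $W$ and let $a>0$. If $p^*N+a\xi$ is pseudo-effective, then $\deg N\geq a\mu(\sW)$.
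\end{lem}

\begin{proof}
Take a very general complete intersection curve $C$ as above. It lifts to $W$, and $\sW|_C$ is semi-stable, say of rank $e$ and slope $\mu_C$. The restriction of $p^*N+a\xi$ to $p^{-1}(C)$ is pseudo-effective. If $F$ is a fibre over $C$, then $\zeta=\xi+\mu_CF$ is nef on $p^{-1}(C)$ and $\zeta^e=0$ by \cite[Theorem 3.1]{Miy87}. Hence
\[
0\leq(p^*N+a\xi)\cdot\zeta^{e-1}=N\cdot C-a\mu_C.\qedhere
\]
\end{proof}

\subsection{Foliations}

A \emph{foliation} is a saturated subsheaf $\sF\subset\sT_X$ closed under the Lie bracket, and $K_\sF=-c_1(\sF)$. It induces a foliation on every birational model, and canonical divisors are compatible with push-forward by birational morphisms. A morphism $f$ from a smooth variety induces the foliation $\ker df$.

\begin{prop}\label{p.integrable}
Let $0\neq\sF\subsetneq\sT_X$ be a term of the Harder--Narasimhan filtration with $\mu^{\min}(\sF)>0$. Then $\sF$ is an algebraically integrable foliation, and the closure of its general leaf is rationally connected.
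\end{prop}

\begin{proof}
The bracket $\wedge^2\sF\to\sT_X/\sF$ vanishes because $2\mu^{\min}(\sF)>\mu^{\max}(\sT_X/\sF)$. The rest is \cite[Theorem 1.1]{CP19}, applied on a resolution with the movable class $\nu^*L^{n-1}$.
\end{proof}

\begin{prop}\label{p.positivity}
Let $f\colon W\to Y$ be a surjective morphism with connected general fibres from a projective manifold to a normal projective variety. Let $\sF$ be the induced foliation. Let $(W,\Theta)$ be log smooth with coefficients at most one, and let $D$ be a nef $\bQ$-divisor. If $K_M+(\Theta+D)|_M$ is pseudo-effective for a very general fibre $M$, then $K_\sF+\Theta+D$ is pseudo-effective.
\end{prop}

\begin{proof}
By \cite[Proposition 4.1]{Dru17} (see also \cite[Proposition 3.1]{Ou23}), the divisor $K_\sF+\Lambda$ is pseudo-effective for every effective $\bQ$-divisor $\Lambda$ such that $(M,\Lambda|_M)$ is lc and $\kappa(K_M+\Lambda|_M)\geq0$. Let $H$ be an ample $\bQ$-divisor. Apply this to $\Lambda=\Theta+A$, where $A\sim_\bQ D+H$ is general with small coefficients, and let $H$ tend to zero.
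\end{proof}

\subsection{Anti-canonical divisors}

On a klt Fano variety, numerical and $\bQ$-linear equivalence of $\bQ$-Cartier divisors agree. We need the following results.

\begin{thm}\label{t.known}
Let $G$ be a $d$-dimensional $\eps$-lc Fano variety.
\begin{enumerate}
\item \cite[Theorem 1.1]{Bir21} The variety $G$ lies in a bounded family depending only on $d$ and $\eps$. In particular, if $-K_G\sim_\bQ\lambda P$ for an effective Weil divisor $P$, then $\lambda$ is bounded above in terms of $d$ and $\eps$.
\item \cite[Theorem 1.3]{BDY26} There is $\theta_d>0$, depending only on $d$, with the following property. If $B_0,B_1\sim_\bQ-K_G$ are effective and $(G,B_0)$ is $\eps$-lc, then $(G,(1-s)B_0+sB_1)$ is lc for $0\leq s\leq\theta_d\eps^{2^d-1}$.
\item \cite{Jia21,LX21} If $d\leq3$ and $\eps>12/13$, then $G$ is canonical.
\item \cite{JL25} If $G$ is a canonical threefold and $-K_G\sim_\bQ\lambda P$ for a Weil divisor $P$, then $\lambda\leq66$.
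\end{enumerate}
\end{thm}

In (3), the case $d<3$ follows from the case $d=3$ by taking a product with a projective space. We choose the $\theta_d$ rational with $1\geq\theta_1\geq\theta_2\geq\cdots$.

\section{Slope gap}

\subsection{Truncated boundaries}

For an effective $\bQ$-divisor $N=\sum n_iN_i$ and $c>0$, write $N\wedge c=\sum\min\{n_i,c\}N_i$.

\begin{defn}\label{d.admissible}
A rational number $0<t<1$ is $(k,\eps)$-admissible if there is a rational number $0<\eps'<\eps$ with the following property. Let $M$ be a $k$-dimensional projective manifold with a nef $\bQ$-divisor $D$ and effective $\bQ$-divisors $\Delta$ and $\Gamma$ such that
\begin{enumerate}
\item $\Delta+\Gamma$ has simple normal crossing support,
\item the coefficients of $\Delta$ are at most $1-\eps$, and
\item $\Gamma\sim_\bQ D$ and $K_M+\Delta+D$ is pseudo-effective.
\end{enumerate}
Set $\Theta=(\Delta+t\Gamma)\wedge(1-\eps')$. Then $K_M+\Theta+(1-t)D$ is pseudo-effective.
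\end{defn}

There is no condition on the volume of $D$ or on the coefficients of $\Gamma$.

\begin{prop}\label{p.admissible}
Let $k\geq1$ and let $0<\eps\leq1$ be rational.
\begin{enumerate}
\item There exists a $(k,\eps)$-admissible number.
\item More precisely, $\frac12\theta_k(\eps/2)^{2^k-1}$ is $(k,\eps)$-admissible.
\item Every rational $0<t<1/859$ is $(3,1)$-admissible. For $k\leq2$, every rational $0<t<1/118$ is $(k,1)$-admissible.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $t$ and $\eps'$. Suppose that $K_M+\Theta+(1-t)D$ is not pseudo-effective for some data as in Definition \ref{d.admissible}.

\textbf{Step 1.} We construct a Mori fibre space. Let $H$ be a general very ample divisor and let $e>0$ be small and rational. Adding $eH$ to both $D$ and $\Gamma$ preserves the hypotheses and adds $eH$ to $K_M+\Theta+(1-t)D$. So we may assume that $D$ is ample.

Choose an integer $c\geq1$ such that $K_M+\Theta+cD$ is ample. Choose a general $A\sim_\bQ D$ such that $(M,\Theta+cA)$ is log smooth with coefficients at most $1-\eps'$. Let $\tau$ be the least number for which $K_M+\Theta+\tau A$ is pseudo-effective. Since $\Theta\geq\Delta$, we have
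\[
1-t<\tau\leq1.
\]
By \cite{BCHM10}, a $(K_M+\Theta)$-MMP with scaling of $A$ ends with a Mori fibre space $M'\to S$. We mark push-forwards to $M'$ by a prime.

Let $\tau'\in\bQ$ be the last scaling number, so that $K_{M'}+\Theta'+\tau'A'$ is nef, and numerically trivial over $S$. All steps are $(K_M+\Theta+\tau'A)$-non-positive. Hence $K_M+\Theta+\tau'A$ is pseudo-effective and $\tau'\geq\tau$. For $x<\tau'$, the divisor $K_{M'}+\Theta'+xA'$ is negative on the fibres. Therefore $\tau'=\tau$, and $(M',\Theta'+\tau A')$ is $\eps'$-lc.

\textbf{Step 2.} We show that a truncated component survives on the general fibre. The divisor $Z=\Delta+t\Gamma-\Theta$ is effective, and
\[
Z'\sim_\bQ(K_{M'}+\Delta'+A')-(K_{M'}+\Theta'+\tau A')+(t+\tau-1)A'.
\]
The first term is pseudo-effective, the second is numerically trivial over $S$, and the third is big. So $Z'$ has a component $P'$ dominating $S$. By the definition of $Z$, the coefficient of $P'$ in $\Theta'$ is $1-\eps'$, and its coefficient $\gamma$ in $\Gamma'$ satisfies
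\begin{equation}\label{e.gamma}
\gamma>\frac{\eps-\eps'}{t}.
\end{equation}

Let $G$ be a general fibre of $M'\to S$. It is a Fano variety with $1\leq\dim G\leq k$. The divisors
\[
B_0=(\Theta'+\tau A')|_G\quad\text{and}\quad B_1=(\Theta'+\tau\Gamma')|_G
\]
are $\bQ$-linearly equivalent to $-K_G$, and $(G,B_0)$ is $\eps'$-lc. The divisor $P=P'|_G$ is reduced and non-zero. As $\rho(M'/S)=1$ and $B_1\geq\tau\gamma P$, we obtain
\begin{equation}\label{e.lambda}
-K_G\sim_\bQ\lambda P\quad\text{with}\quad\lambda\geq\tau\gamma>\frac{(1-t)(\eps-\eps')}{t}.
\end{equation}

\textbf{Step 3.} We derive a contradiction in each case. For (1), take $\eps'=\eps/2$. Then \eqref{e.lambda} contradicts Theorem \ref{t.known}(1) once $t$ is small in terms of $k$ and $\eps$.

For (2), take $\eps'=\eps/2$, $s=\theta_k(\eps')^{2^k-1}$ and $t=s/2$. By Theorem \ref{t.known}(2), the pair $(G,(1-s)B_0+sB_1)$ is lc. But $\tau>1/2$, so by \eqref{e.gamma} its coefficient along $P$ is at least
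\[
1-\eps'+s\tau\gamma>1-\eps'+t\gamma>1,
\]
which is impossible.

For (3), set $b=66$ if $k=3$ and $b=9$ if $k\leq2$. The assumption reads $t<1/(13b+1)$. So we can choose a rational $12/13<\eps'<1$ with $(1-t)(1-\eps')/t>b$. Then $\lambda>b$, and $G$ is canonical by Theorem \ref{t.known}(3). If $\dim G\leq2$, then $K_G$ is Cartier and $\lambda\leq(-K_G)^{\dim G}\leq9$. If $\dim G=3$, then $\lambda\leq66$ by Theorem \ref{t.known}(4). Both contradict $\lambda>b$.
\end{proof}

The use of the threshold $12/13$ to return to canonical threefolds follows Birkar's work on Fano fourfolds \cite{Bir23}.

\subsection{Slopes of direct images}

The next bound depends only on the dimension of the fibres.

\begin{lem}\label{l.direct}
Let $\pi\colon U\to T$ be a flat morphism from an $n$-dimensional projective variety onto a projective manifold, with fibres of dimension $0<k<n$. Let $D$ be a nef, big and $\pi$-ample $\bQ$-Cartier divisor. For $m$ large and divisible, consider the vector bundle $\sV_m=\pi_*\sO_U(mD)$. Then
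\[
\lim_{m\to\infty}\frac{\pi^*c_1(\sV_m)\cdot D^{n-1}}{m\rank\sV_m}\geq\frac{D^n}{k+1}.
\]
\end{lem}

\begin{proof}
Let $v>0$ be the degree of $D$ on a fibre, and let $\Lambda=\pi_*(D^{k+1})$, a $\bQ$-divisor class on $T$. For a smooth projective curve $C\to T$, flatness gives
\[
\Lambda\cdot C=D^{k+1}\cdot(U\times_TC)\geq0.
\]
So $\Lambda$ is nef. By base change and asymptotic Riemann--Roch,
\[
\rank\sV_m=\frac{v\,m^k}{k!}+O(m^{k-1}),\qquad
c_1(\sV_m)\cdot C=\frac{(\Lambda\cdot C)\,m^{k+1}}{(k+1)!}+O(m^k).
\]
The limit therefore equals $\pi^*\Lambda\cdot D^{n-1}/((k+1)v)$.

Set $d=n-k$ and $H=\Lambda+H_0$, where $H_0$ is an ample $\bQ$-divisor on $T$. The numbers $s_i=D^{n-i}\cdot(\pi^*H)^i$, $0\leq i\leq d$, are positive, because $D$ is big and $H$ is ample. They form a log-concave sequence by the Khovanskii--Teissier inequalities \cite[\S\,1.6]{Laz04}. Hence
\[
\frac{s_1}{s_0}\geq\frac{s_d}{s_{d-1}}=\frac{v\,H^d}{\Lambda\cdot H^{d-1}}\geq v.
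\]
Letting $H_0$ tend to zero gives $\pi^*\Lambda\cdot D^{n-1}\geq vD^n$.
\end{proof}

\subsection{Proofs of Theorems \ref{t.main} and \ref{t.explicit}}

We first treat foliations with positive slopes.

\begin{prop}\label{p.foliation}
Let $(X,B)$ be an $n$-dimensional projective $\eps$-lc pair, and let $L$ be ample with $K_X+B+L$ pseudo-effective. Let $\sF$ be an algebraically integrable foliation of rank $0<k<n$ with $\mu^{\min}(\sF)>0$. If $t$ is $(k,\eps)$-admissible, then
\[
\deg(K_\sF+B+L)\geq\frac t{k+1}.
\]
\end{prop}

\begin{proof}
The foliation is induced by a dominant rational map with irreducible general fibres. Flatten its graph and resolve the base. This gives a projective manifold $T$ and a subvariety $U\subset T\times X$ which is flat over $T$ and birational to $X$. We write $D$ for the pull-back of $L$ to $U$ or to any variety over $U$. It is nef, big and ample over $T$. Fix a large and divisible $m$, and let $\sV=\sV_m$ be as in Lemma \ref{l.direct}.

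Let $W$ be a resolution of $U$, with morphisms $\nu\colon W\to X$ and $f\colon W\to T$, and set $\sF_W=\ker df$. Let $\sW\subset f^*\sV$ be the saturated maximal destabilising subsheaf. After further blow-ups, which do not change slopes, we may assume that $\sW$ is a subbundle and that $\nu$ is a log resolution. Write
\[
K_W+\Delta=\nu^*(K_X+B)+E,
\]
where $\Delta$ and $E$ are effective without common components. Then $\nu_*\Delta=B$, the coefficients of $\Delta$ are at most $1-\eps$, and $K_W+\Delta+D$ is pseudo-effective.

\textbf{Step 1.} We lift the foliation to the bundle of lines in $\sW$. Sections of $f^*\sV$ can be differentiated along $\sF_W$. This induces an $\sO_W$-linear map
\[
\sF_W\otimes\sW\longrightarrow f^*\sV/\sW.
\]
It vanishes: the source has minimal slope greater than $\mu(\sW)$, and the target is zero or has maximal slope less than $\mu(\sW)$. So $\sW$ is preserved by differentiation along $\sF_W$. In particular, on a general fibre $M=f^{-1}(y)$ we have $\sW|_M=V_y\otimes\sO_M$ for a subspace $V_y\subset H^0(U_y,mD)$.

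Let $p\colon W'\to W$ and $\xi$ be as in Lemma \ref{l.bundle}, and let $R\to T$ be the bundle of lines in $\sV$. Then $W'\subset W\times_TR$. Let $g\colon W'\to Y$ be the induced morphism onto the normalisation of the image of $W'$ in $R$. Its general fibre is $M\times\{[\sigma]\}$ with $\sigma\in V_y$, so it induces a foliation $\sF'$ of rank $k$.

A local section $\partial$ of $\sF_W$ defines the vector field $(\partial,0)$ on $W\times_TR$. This field is tangent to $W'$ because $\sW$ is preserved by $\partial$. We obtain an injection $p^*\sF_W\to\sF'$, and therefore
\begin{equation}\label{e.lift}
p^*K_{\sF_W}-K_{\sF'}\ \text{ is linearly equivalent to an effective divisor.}
\end{equation}

\textbf{Step 2.} We truncate the universal divisor. The composition
\[
\sO(-\xi)\to p^*f^*\sV\to\sO_{W'}(mD)
\]
restricts to $\sigma$ on $M\times\{[\sigma]\}$. Let $m\Gamma$ be its zero divisor. Then $\Gamma\sim_\bQ D+\xi/m$, and $\xi$ is trivial on the general fibre of $g$.

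Let $q\colon W''\to W'$ be a log resolution of $(W',p^*\Delta+\Gamma)$, and write
\[
K_{W''}+\Delta''=q^*(K_{W'}+p^*\Delta)+E''
\]
as before. The coefficients of $\Delta''$ are at most $1-\eps$. With $\eps'$ as in Definition \ref{d.admissible}, set
\[
\Theta=(\Delta''+tq^*\Gamma)\wedge(1-\eps').
\]
Let $M''$ be a very general fibre of $g\circ q$. It maps birationally onto a very general $M$. The divisor $K_{M''}+(\Delta''+D)|_{M''}$ is the sum of $E''|_{M''}$ and the pull-back of $(K_W+\Delta+D)|_M$, so it is pseudo-effective. Thus the restrictions of $D$, $\Delta''$ and $q^*\Gamma$ to $M''$ satisfy the hypotheses of Definition \ref{d.admissible}. Truncation commutes with restriction to a general fibre, so
\[
K_{M''}+(\Theta+(1-t)D)|_{M''}
\]
is pseudo-effective. By Proposition \ref{p.positivity}, so is $K_{\sF''}+\Theta+(1-t)D$, where $\sF''$ is induced by $g\circ q$.

Push this divisor forward to $W'$. Using $q_*\Theta\leq p^*\Delta+t\Gamma$ and \eqref{e.lift}, we find that
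\[
p^*(K_{\sF_W}+\Delta+D)+\frac tm\,\xi
\]
is pseudo-effective.

\textbf{Step 3.} Lemma \ref{l.bundle} now gives
\[
\deg(K_\sF+B+L)\geq\frac tm\,\mu(\sW)\geq\frac tm\,\mu(f^*\sV_m).
\]
The left-hand side and $t$ do not depend on $m$. Let $m\to\infty$ and apply Lemma \ref{l.direct}.
\end{proof}

\begin{prop}\label{p.general}
Let $(X,B)$, $L$ and $\sG$ be as in Theorem \ref{t.main}. Set $t_0=1$, and let $t_k$ be $(k,\eps)$-admissible for $1\leq k\leq r$. Then
\[
\bigl(B+L-c_1(\sG)\bigr)\cdot L^{n-1}\geq L^n\min_{0\leq k\leq r}\frac{t_k}{(k+1)(r+1-k)}.
\]
\end{prop}

\begin{proof}
Adding a small ample $\bQ$-divisor to $L$ preserves the hypotheses, so by continuity we may assume that $L$ is ample. Let $\beta_1\geq\dots\geq\beta_n$ be the Harder--Narasimhan slopes of $\sT_X$, repeated according to rank, and set
\[
\varphi(i)=\deg(B+L)-(\beta_1+\dots+\beta_i).
\]
As $\deg c_1(\sG)\leq\beta_1+\dots+\beta_r$, it suffices to bound $\varphi(r)$ from below.

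Let $h$ be the number of positive slopes. Then $\varphi$ attains its minimum at $h$. If $k\leq h$ is the rank of a term of the filtration and $k<n$, then
\begin{equation}\label{e.phi}
\varphi(k)\geq\frac{t_k}{k+1}.
\end{equation}
This is clear for $k=0$, and it follows from Propositions \ref{p.integrable} and \ref{p.foliation} for $k>0$. Moreover $\varphi(n)=\deg(K_X+B+L)\geq0$. Hence $\varphi(h)\geq0$, whether or not $h=n$, and so $\varphi\geq0$ everywhere.

If $h\leq r$, then $\varphi(r)\geq\varphi(h)$ and \eqref{e.phi} applies. Otherwise there are consecutive terms of the filtration whose ranks satisfy $k\leq r<k'\leq h$. The function $\varphi$ is affine between $k$ and $k'$, so
\[
\varphi(r)\geq\frac{k'-r}{k'-k}\,\varphi(k)\geq\frac{\varphi(k)}{r+1-k}.
\]
We conclude again by \eqref{e.phi}.
\end{proof}

Together with Proposition \ref{p.admissible}(1), this already gives a gap depending only on $r$ and $\eps$.

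\begin{proof}[Proof of Theorem \ref{t.main}]
Approximating $\eps$ from below, we may assume that it is rational. By Propositions \ref{p.admissible}(2) and \ref{p.general}, the inequality \eqref{e.main} holds with
\begin{equation}\label{e.eta}
\eta_r=\frac{\theta_r}{2^{2^r}(r+1)^2}.
\end{equation}
For the last assertion take $B=0$ and $L=-K_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.explicit}]
By Proposition \ref{p.admissible}(3), we may let $t_1$ and $t_2$ tend to $1/118$ and $t_3$ to $1/859$ in Proposition \ref{p.general}. For $r\leq3$, the terms with $k\leq2$ have limit at least $1/708$. The term with $k=3$ occurs only for $r=3$, and it tends to $1/3436$.
\end{proof}

The following variant of Ambro's examples \cite[Example 6.3]{Amb16} shows that the exponent in Theorem \ref{t.main} is optimal.

\begin{example}[Weighted projective spaces]\label{ex.wps}
Fix integers $n>r\geq1$ and $q\geq1$. Define $u_1=q$ and $u_{i+1}=u_i(u_i+1)$. Set $m=n-r+1$ and
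\[
X=\bP(\underbrace{1,\dots,1}_{m},a_1,\dots,a_r),\qquad a_i=\frac{m\,u_{r+1}}{u_i+1}.
\]
Since $1/(u_i+1)=1/u_i-1/u_{i+1}$, the sum of the weights is $I=mu_{r+1}/q$. Every weight divides $qI$, so $qK_X$ is Cartier. As $X$ is klt, it is $\eps$-lc for $\eps=1/q$.

The Euler sequence gives an injection $\sG=\bigoplus_i\sO_X(a_i)\to\sT_X$, and
\[
c_1(\sG)=\Bigl(1-\frac mI\Bigr)c_1(X)=\Bigl(1-\frac q{u_{r+1}}\Bigr)c_1(X).
\]
Here $q/u_{r+1}\leq\eps^{2^r-1}$, because $u_{r+1}\geq q^{2^r}$. For $q=1$ we have $u_{r+1}\geq2^{2^{r-1}}$, so $\eta_r$ must also decay at least doubly exponentially in $r$.
\end{example}

\section{Fano varieties with $\eps$-lc singularities}\label{s.fano}

Set $\delta_0=1$ and $\delta_r=\eta_r\eps^{2^r-1}$, with $\eta_r$ as in \eqref{e.eta}. This sequence is decreasing.

If $-K_X\sim_\bQ\lambda H$ on a klt Fano variety and $H$ is Cartier, then $\lambda\leq n+1$. For Weil divisors, Example \ref{ex.wps} shows that $\lambda$ can be doubly exponential in $n$, even when $X$ is canonical and $H$ moves. The bound becomes linear again once the dimension of the fibres of $|H|$ is fixed.

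\begin{cor}\label{c.index}
Let $X$ be an $n$-dimensional $\eps$-lc weak Fano variety. Let $H$ be a Weil divisor such that the map defined by $|H|$ has image of dimension $n-r>0$. If $-K_X-\lambda H$ is $\bQ$-linearly equivalent to an effective divisor, then
\[
\lambda\leq\frac{n-r+1}{\delta_r}.
\]
\end{cor}

\begin{proof}
Set $d=n-r$. Choose sections $\sigma_0,\dots,\sigma_d$ of $\sO_X(H)$ defining a dominant map to $\bP^d$. Let $\sF\subset\sT_X$ be the saturated subsheaf tangent to its fibres, which has rank $r$. On the smooth locus,
\[
\sum_i(-1)^i\sigma_i\,d\sigma_0\wedge\dots\wedge\widehat{d\sigma_i}\wedge\dots\wedge d\sigma_d
\]
is a non-zero $d$-form with values in $\sO_X((d+1)H)$. In codimension one it lies in the subbundle $\det(\sT_X/\sF)^*\otimes\sO_X((d+1)H)$. So $(d+1)H-c_1(\sT_X/\sF)$ is effective up to linear equivalence. By Theorem \ref{t.main}, or trivially if $r=0$,
\[
(d+1)H\cdot c_1(X)^{n-1}\geq\delta_r\,c_1(X)^n.
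\]
The claim follows because $\lambda H\cdot c_1(X)^{n-1}\leq c_1(X)^n$.
\end{proof}

In Example \ref{ex.wps}, the divisor $H=\sO_X(1)$ has $\lambda\geq(n-r+1)\eps^{-(2^r-1)}$. So for fixed $r$ the bound has the optimal order in both $n$ and $\eps$.

For the second application we recall the jet estimate of Bie and Yu \cite[\S\,3]{BY26}, which builds on \cite{LZ26}. Let $X$ be a klt Fano variety, and let $\beta_1\geq\dots\geq\beta_n$ be the slopes of $\sT_X$ for $L=-K_X$. If all of them are positive, then
\begin{equation}\label{e.jets}
c_1(X)^n\leq\frac{(1+1/n)^n}{\beta_1\cdots\beta_n}.
\end{equation}

\begin{cor}\label{c.volume}
Let $X$ be an $\eps$-lc Fano variety of dimension $n\geq2$. Let $0=r_0<r_1<\dots<r_l=n$ be the ranks of the terms of the Harder--Narasimhan filtration of $\sT_X$. Then
\[
c_1(X)^n\leq(n+1)^n\prod_{j=1}^l\delta_{r_{j-1}}^{-(r_j-r_{j-1})}\leq\Bigl(\frac{n+1}{\delta_{r_{l-1}}}\Bigr)^n.
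\]
If moreover
\[
c_1(X)^n>\Bigl(\frac{n+1}{\eta_{n-1}}\Bigr)^n\eps^{-(2^n-n-2)},
\]
then $l=n$ and $X$ is birational to a tower of conic bundles.
\end{cor}

\begin{proof}
Let $r_{j-1}<i\leq r_j$. Then $\beta_i$ is the maximal slope of the quotient of $\sT_X$ by the term of rank $r_{j-1}$. By Theorem \ref{t.main}, this quotient has degree at least $\delta_{r_{j-1}}$. Hence $\beta_i\geq\delta_{r_{j-1}}/n$, and \eqref{e.jets} gives the first statement.

The exponent of $\eps^{-1}$ in the product is the integer
\[
\sum_{j=1}^l(r_j-r_{j-1})(2^{r_{j-1}}-1)\leq\sum_{i=1}^n(2^{i-1}-1)=2^n-n-1,
\]
and equality holds only if $l=n$. So the additional assumption forces $l=n$.

By Proposition \ref{p.integrable}, the filtration then defines dominant rational maps
\[
X=T_0\dashrightarrow T_1\dashrightarrow\dots\dashrightarrow T_n=\{\mathrm{pt}\},
\]
where $T_k$ is the space of leaves of the term of rank $k$. The general fibre of each map is a curve dominated by a rationally connected leaf, or by $X$ itself, which is rationally connected \cite{Zha06}. These curves are therefore rational.
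\end{proof}

\begin{rem}
We have determined the dependence of the slope gap on $n$ and its order in $\eps$, but not the optimal constant. The numbers $\eta_r$ in Theorem \ref{t.main} are not explicit. In Theorem \ref{t.explicit}, the best gap in rank three lies between $1/3436$ and the value $1/42$ of Example \ref{ex.wps}. In particular, our results do not decide whether the bound $c_1(X)^4\leq3528$ of \cite{BY26} holds for all canonical Fano fourfolds.
\end{rem}

\begin{thebibliography}{BCHM10}

\bibitem[Amb16]{Amb16} F.~Ambro, \emph{Variation of log canonical thresholds in linear systems}, Int. Math. Res. Not. (2016).

\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BDY26]{BDY26} P.~Bie, P.~Du and Z.~Yu, \emph{Sharp polynomial upper bounds for anticanonical volumes}, arXiv:2610.10537.

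\bibitem[Bir21]{Bir21} C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. 193 (2021).

\bibitem[Bir23]{Bir23} C.~Birkar, \emph{Anticanonical volumes of Fano 4-folds}, in: Birational geometry, K\"ahler--Einstein metrics and degenerations, Springer, 2023.

\bibitem[BY26]{BY26} P.~Bie and Z.~Yu, \emph{Sharp anticanonical volume bounds for Gorenstein Fano fourfolds of Picard number one}, arXiv:2610.09419.

\bibitem[CoP21]{CoP21} G.~Codogni and Zs.~Patakfalvi, \emph{Positivity of the CM line bundle for families of K-stable klt Fano varieties}, Invent. Math. 223 (2021).

\bibitem[CP19]{CP19} F.~Campana and M.~P\u{a}un, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES 129 (2019).

\bibitem[Dru17]{Dru17} S.~Druel, \emph{On foliations with nef anti-canonical bundle}, Trans. Amer. Math. Soc. 369 (2017).

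\bibitem[Fle84]{Fle84} H.~Flenner, \emph{Restrictions of semistable bundles on projective varieties}, Comment. Math. Helv. 59 (1984).

\bibitem[Jia21]{Jia21} C.~Jiang, \emph{A gap theorem for minimal log discrepancies of noncanonical singularities in dimension three}, J. Algebraic Geom. 30 (2021).

\bibitem[JL25]{JL25} C.~Jiang and H.~Liu, \emph{A canonical Fano threefold has Fano index $\leq66$}, preprint, 2025.

\bibitem[JLL25]{JLL} C.~Jiang, H.~Liu and J.~Liu, \emph{Optimal upper bound for degrees of canonical Fano threefolds of Picard number one}, preprint, 2025.

\bibitem[Kaw92]{Kaw92} Y.~Kawamata, \emph{Boundedness of $\bQ$-Fano threefolds}, Contemp. Math. 131 (1992).

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

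\bibitem[Liu26]{Liu26} H.~Liu, \emph{Kawamata--Miyaoka type inequality for varieties with nef anticanonical divisor}, arXiv:2608.26597.

\bibitem[LL23]{LL} H.~Liu and J.~Liu, \emph{Kawamata--Miyaoka type inequality for $\bQ$-Fano varieties with canonical singularities}, arXiv preprint, 2023.

\bibitem[LX21]{LX21} Jihao Liu and L.~Xiao, \emph{An optimal gap of minimal log discrepancies for threefold non-canonical singularities}, J. Pure Appl. Algebra 225 (2021).

\bibitem[LZ26]{LZ26} K.~Lyu and K.~Zhang, \emph{Quantized volume comparison for Fano manifolds, II}, arXiv:2608.17397.

\bibitem[Miy87]{Miy87} Y.~Miyaoka, \emph{The Chern classes and Kodaira dimension of a minimal variety}, Adv. Stud. Pure Math. 10 (1987).

\bibitem[Ou23]{Ou23} W.~Ou, \emph{On generic nefness of tangent sheaves}, Math. Z. 304 (2023).

\bibitem[Zha06]{Zha06} Q.~Zhang, \emph{Rational connectedness of log $\bQ$-Fano varieties}, J. Reine Angew. Math. 590 (2006).

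\end{thebibliography}

\end{document}
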